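\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Wasserstein equation for operators]{Non-uniqueness of Wasserstein means of operators and a sharp reverse contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A64, Secondary 47J05, 46L05, 49Q22}
\keywords{Wasserstein mean, operator mean, Thompson metric}


\begin{abstract}
The Bures--Wasserstein barycenter of positive definite matrices is the unique solution of $X=\sum_i w_i(X^{1/2}A_iX^{1/2})^{1/2}$. We decide whether this equation is uniquely solvable for positive invertible operators on a Hilbert space, as the Karcher equation is. It is not. Uniqueness fails already for three operators, which disproves a recently announced theorem, and unique solvability holds in a von Neumann algebra exactly when the algebra is finite. We also find the sharp range of uniqueness: at most one solution makes the condition numbers of all $X^{1/2}A_iX^{1/2}$ at most $97+56\sqrt3$, and this is false for every larger constant. Beyond this constant the barycenter of matrices has no dimension-free modulus of continuity in the operator norm, and the equation may have no solution in the $C^*$-algebra of the data. The positive results come from a lower bound, in the Thompson metric, for the contraction that defines the power mean of order $1/2$.
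\end{abstract}

\maketitle

\section{Introduction}
Throughout, $E$ is an infinite dimensional Hilbert space. We write $S(E)$ for the bounded self-adjoint operators on $E$ and $\mathbb{P}$ for the positive invertible ones. Fix $\mathbb{A}=(A_1,\ldots,A_m)\in\mathbb{P}^m$ and a probability vector $\omega=(w_1,\ldots,w_m)$ with positive entries.

For matrices there are two widely used least squares means of such data, the Karcher mean and the Wasserstein mean. The distances that define them involve the trace and do not survive in $\mathbb{P}$, but their critical point equations do. These are the Karcher equation $\sum_i w_i\log(X^{-1/2}A_iX^{-1/2})=0$ and the \emph{Wasserstein equation}
\begin{equation}\label{eq:W}
X=\sum_{i=1}^m w_i\left(X^{1/2}A_iX^{1/2}\right)^{1/2}.
\end{equation}
The problem is whether they still determine a single operator.

For the Karcher equation they do. Lim and P\'alfia \cite{LP} approximated the Karcher mean by power means, and Lawson and Lim \cite{LL} used this to prove unique solvability in $\mathbb{P}$. P\'alfia \cite{P} then replaced the logarithm by an arbitrary operator monotone function. His method is to study the maps
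\begin{equation}\label{eq:maps}
Y\mapsto\sum_{i=1}^m w_iM(Y,A_i),
\end{equation}
where $M$ is an operator mean in the sense of Kubo and Ando \cite{KA}, in the Thompson metric
\begin{equation*}
d_\infty(A,B)=\left\|\log(A^{-1/2}BA^{-1/2})\right\|.
\end{equation*}
Decomposing means into weighted harmonic means, he obtains dimension-free contraction estimates. They take over the role that geodesic convexity plays for matrices.

For the Wasserstein equation, unique solvability is known for matrices \cite{AC,BJL}, and for operators when $m=2$ by a theorem of Hwang and Kim \cite{HK}. The most recent work is the preprint \cite{KMP} of Kim, Mer and P\'alfia. It treats Hilbert--Schmidt perturbations of scalars, and it shows that \eqref{eq:W} has a unique solution when $\alpha I\leq A_i\leq\beta I$ and $\beta/\alpha$ is below an unspecified constant depending on $\omega$. It also asserts, in its Section 3, that \eqref{eq:W} has a unique solution for every $\mathbb{A}\in\mathbb{P}^m$. Our first result shows that this last assertion is false, and that the theorem of Hwang and Kim extends to no larger number of variables.

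\begin{theorem}\label{main1}
Fix $m\geq3$ and any $\omega$.
\begin{itemize}
\item[(1)] There is $\mathbb{A}\in\mathbb{P}^m$ for which \eqref{eq:W} has more than one solution in $\mathbb{P}$.
\item[(2)] Let $\mathcal{M}$ be a von Neumann algebra. Equation \eqref{eq:W} has exactly one positive invertible solution in $\mathcal{M}$ for all positive invertible $A_1,\ldots,A_m\in\mathcal{M}$ if and only if $\mathcal{M}$ is finite.
\end{itemize}
\end{theorem}

A counterexample with six operators that can be checked by hand is Example~\ref{ex:six}. Our second result locates the point at which uniqueness breaks down. Put $\cond(A)=\|A\|\|A^{-1}\|$ and
\begin{equation*}
\kappa_0=(2+\sqrt3)^4=97+56\sqrt3.
\end{equation*}

\begin{theorem}\label{main2}
Consider the solutions $X\in\mathbb{P}$ of \eqref{eq:W} that satisfy
\begin{equation}\label{eq:cond}
\cond\left(X^{1/2}A_iX^{1/2}\right)\leq\kappa\qquad(1\leq i\leq m).
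\end{equation}
\begin{itemize}
\item[(1)] If $\kappa\leq\kappa_0$, there is at most one such solution, for all $m$, $\omega$ and $\mathbb{A}$.
\item[(2)] If $\kappa>\kappa_0$, there are $m$ and $\mathbb{A}\in\mathbb{P}^m$ for which, with equal weights, there is a continuum of such solutions.
\end{itemize}
\end{theorem}

In terms of the data alone we obtain the following.

\begin{theorem}\label{main3}
Let $0<\alpha<\beta$, and consider tuples with $\alpha I\leq A_i\leq\beta I$.
\begin{itemize}
\item[(1)] If $\beta/\alpha<\sqrt{\kappa_0}=7+4\sqrt3$, then \eqref{eq:W} has a unique solution $\Omega(\omega;\mathbb{A})\in\mathbb{P}$. It lies in the $C^*$-algebra generated by $A_1,\ldots,A_m$, and
\begin{equation}\label{eq:lip}
d_\infty\left(\Omega(\omega;\mathbb{A}),\Omega(\omega;\mathbb{A}')\right)\leq\frac{\alpha+\beta}{4\sqrt{\alpha\beta}-\alpha-\beta}\,\max_i d_\infty(A_i,A_i').
\end{equation}
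\item[(2)] If $\beta/\alpha>\kappa_0$, there is an $m$ such that, with equal weights, each of the following exists:
\begin{itemize}
\item[(a)] a tuple for which \eqref{eq:W} has a continuum of solutions;
\item[(b)] two sequences of tuples of matrices $\mathbb{A}^{(n)},\mathbb{B}^{(n)}$ such that $\|A_i^{(n)}-B_i^{(n)}\|\to0$ for all $i$, while their Wasserstein means stay a fixed distance apart in the operator norm;
\item[(c)] a tuple for which \eqref{eq:W} has no positive invertible solution in the $C^*$-algebra that the tuple generates.
\end{itemize}
\end{itemize}
\end{theorem}

The problem is related to the maps \eqref{eq:maps} of \cite{LP,P}. When $M$ is the geometric mean, \eqref{eq:maps} is the contraction $f$ whose fixed point is the power mean of order $1/2$, and \eqref{eq:W} says that $f(X^{-1})=I$. So we have to invert this contraction rather than iterate it. We work, as in \cite{P}, in the Thompson metric, and prove a \emph{lower} bound for $d_\infty(f(Y),f(Y'))$. The constant in this bound changes sign at $\kappa_0$, and the extremal case is a $2\times2$ matrix. Placing that matrix on the edges of a tree produces the examples in Theorems~\ref{main2} and~\ref{main3}.

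Two known phenomena lie behind the examples. Magajna \cite{M} showed that a map $Z\mapsto\sum_iK_iZK_i$ with three or more positive coefficients can have spectrum outside $[0,\infty)$ on the bounded operators, although it is positive on the Hilbert--Schmidt class. The solutions that alternate between the levels of a tree resemble the alternating states of the hard-core model \cite{K}. Neither result is used in the proofs.

The paper is organized as follows. Section 2 rewrites \eqref{eq:W} in terms of the geometric mean. Section 3 proves the reverse contraction estimate, and with it the first parts of Theorems~\ref{main2} and~\ref{main3}. Section 4 proves their second parts. Sections 5 and 6 prove Theorem~\ref{main1}. Section 7 states what remains open.

\section{The Wasserstein equation and the Thompson metric}
In this section and the next, $\mathbb{P}$ may be the cone of positive invertible elements of any unital $C^*$-algebra. We write $[A,B]$ for order intervals. The distance $d_\infty(A,B)$ is the least $r$ with $e^{-r}A\leq B\leq e^rA$. It is invariant under inversion and congruences, and on each $[\alpha I,\beta I]$ it is bi-Lipschitz equivalent to the norm distance.

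The weighted geometric means
\begin{equation*}
A\#_sB=A^{1/2}\left(A^{-1/2}BA^{-1/2}\right)^sA^{1/2},\qquad 0\leq s\leq1,
\end{equation*}
are monotone in both arguments and commute with congruences \cite{KA}. The mean $\#=\#_{1/2}$ is symmetric, and
\begin{equation}\label{eq:T}
A\#X^{-1}=X^{-1/2}\left(X^{1/2}AX^{1/2}\right)^{1/2}X^{-1/2}
\end{equation}
is the unique $T\in\mathbb{P}$ with $TXT=A$. Define
\begin{equation*}
f(Y)=f_{\mathbb{A}}(Y)=\sum_{i=1}^m w_i\,A_i\#Y.
\end{equation*}
By \eqref{eq:T}, $X$ solves \eqref{eq:W} if and only if $f(X^{-1})=I$.

\begin{lemma}\label{L:basic}
Let $\mathbb{A},\mathbb{A}'\in\mathbb{P}^m$ and $X,Y,Y'\in\mathbb{P}$.
\begin{itemize}
\item[(1)] $d_\infty(f_{\mathbb{A}}(Y),f_{\mathbb{A}'}(Y'))\leq\frac12d_\infty(Y,Y')+\frac12\max_id_\infty(A_i,A_i')$.
\item[(2)] If $\mathbb{A}\in[\alpha I,\beta I]^m$, then every solution of \eqref{eq:W} lies in $[\alpha I,\beta I]$.
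\item[(3)] If $f_{\mathbb{A}}(X^{-1})=cI$ with $c>0$, then $c^2X$ solves \eqref{eq:W}.
\item[(4)] If $f_{\mathbb{A}}(X^{-1})=C$, then $C^{1/2}XC^{1/2}$ solves \eqref{eq:W} for the tuple $(C^{-1/2}A_iC^{-1/2})_i$.
\end{itemize}
\end{lemma}
\begin{proof}
Parts (1) and (3) follow from monotonicity and $(aA)\#(bB)=\sqrt{ab}\,A\#B$. Part (4) is congruence invariance. For (2), operator monotonicity of the square root gives
\begin{equation}\label{eq:apriori}
\sqrt\alpha\,X^{1/2}\leq\sum_{i=1}^m w_i\left(X^{1/2}A_iX^{1/2}\right)^{1/2}\leq\sqrt\beta\,X^{1/2}
\end{equation}
for every $X\in\mathbb{P}$. For a solution the middle term is $X$.
\end{proof}

\section{Reverse contraction property of the geometric mean}
Lemma~\ref{L:basic}(1) says that $f$ contracts distances by the factor $1/2$. We now bound it from below. As in \cite{P}, we write the mean as an integral of harmonic means:
\begin{equation*}
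B\#Y=\int_0^1\left[(1-s)B^{-1}+sY^{-1}\right]^{-1}d\nu(s),\qquad d\nu(s)=\frac{ds}{\pi\sqrt{s(1-s)}}.
\end{equation*}
This is the operator form of the identity $\int_0^1(1-s+sx)^{-1}d\nu(s)=x^{-1/2}$. Differentiating under the integral, we find that the derivative of $Y\mapsto B\#Y$ at $Y=I$ is
\begin{equation}\label{eq:LB}
L_B(Z)=\int_0^1s\,k_s(B)Zk_s(B)\,d\nu(s),\qquad k_s(x)=\frac{x}{1-s+sx}.
\end{equation}
Partial fractions give
\begin{equation}\label{eq:kernel}
\int_0^1s\,k_s(x)k_s(y)\,d\nu(s)=xy\,\frac{x^{-1/2}-y^{-1/2}}{y-x}=\frac{\sqrt{xy}}{\sqrt x+\sqrt y},
\end{equation}
where the outer equality extends to $x=y$ by continuity. For $\kappa\geq1$ put
\begin{equation*}
\gamma(\kappa)=\frac{2}{\kappa^{1/4}+\kappa^{-1/4}}-\frac12.
\end{equation*}
This function is strictly decreasing, with $\gamma(1)=1/2$ and $\gamma(\kappa_0)=0$.

\begin{lemma}\label{L:key}
Let $B\in\mathbb{P}$ with $\cond(B)\leq\kappa$. Let $Z$ be self-adjoint and let $\varphi$ be a state with $\varphi(Z)=\|Z\|$. Then
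\begin{equation*}
\varphi(L_B(Z))\geq\gamma(\kappa)\,\|Z\|\,\varphi(B^{1/2}).
\end{equation*}
\end{lemma}
\begin{proof}
We may assume $\|Z\|=1$. Work in the GNS representation of $\varphi$, with cyclic unit vector $\xi$. Then $Z\xi=\xi$, so $Z\geq2P_\xi-I$, where $P_\xi$ is the projection onto $\xi$. Hence
\begin{equation*}
\varphi(KZK)\geq2\varphi(K)^2-\varphi(K^2)
\end{equation*}
for every self-adjoint $K$.

Let $\mu$ be the spectral measure of $B^{1/2}$ at $\xi$. It is supported in an interval $[l,u]$ with $u/l=\kappa^{1/2}$, and its mean is $\bar g=\varphi(B^{1/2})$. By \eqref{eq:LB} and \eqref{eq:kernel},
\begin{equation}\label{eq:key1}
\varphi(L_B(Z))\geq\iint\frac{2gh}{g+h}\,d\mu(g)\,d\mu(h)-\frac{\bar g}{2}.
\end{equation}
The integrand is concave in each variable. So the double integral does not increase when $\mu$ is replaced, in one variable after the other, by the measure $(1-p)\delta_l+p\delta_u$ with mean $\bar g$. For this measure it equals
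\begin{equation*}
(1-p)^2l+p^2u+4p(1-p)\frac{lu}{l+u}=\bar g-p(1-p)\frac{(u-l)^2}{u+l}.
\end{equation*}
Moreover
\begin{equation*}
\bar g-p(1-p)\left(\sqrt l+\sqrt u\right)^2=\left((1-p)\sqrt l-p\sqrt u\right)^2\geq0.
\end{equation*}
Thus the double integral in \eqref{eq:key1} is at least
\begin{equation*}
\bar g\left(1-\frac{(\sqrt u-\sqrt l)^2}{u+l}\right)=\frac{2\sqrt{lu}}{l+u}\,\bar g=\left(\gamma(\kappa)+\frac12\right)\bar g.\qedhere
\end{equation*}
\end{proof}

For a fixed tuple $\mathbb{A}$ let
\begin{equation*}
\mathcal{D}_\kappa=\left\{Y\in\mathbb{P}:\cond\left(Y^{-1/2}A_iY^{-1/2}\right)\leq\kappa\text{ for all }i\right\}.
\end{equation*}
An element $Y$ belongs to $\mathcal{D}_\kappa$ exactly when there are $c_i>0$ with $c_iY\leq A_i\leq\kappa c_iY$. By monotonicity and homogeneity of $\#_s$, if $Y,Y'\in\mathcal{D}_\kappa$ then $Y'\#_sY\in\mathcal{D}_\kappa$ for $0\leq s\leq1$.

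\begin{theorem}\label{T:reverse}
Let $\kappa\leq\kappa_0$ and $Y,Y'\in\mathcal{D}_\kappa$. Then
\begin{equation}\label{eq:reverse}
d_\infty(f(Y),f(Y'))\geq\gamma(\kappa)\,d_\infty(Y,Y').
\end{equation}
Moreover, $f$ is injective on $\mathcal{D}_{\kappa_0}$.
\end{theorem}
\begin{proof}
Let $r=d_\infty(Y,Y')>0$. After exchanging $Y$ and $Y'$ if necessary, and applying a congruence to all operators, we may assume that $Y'=I$ and $Y=e^Z$, where $r=\|Z\|$ belongs to the spectrum of $Z$. Choose a state $\varphi$ with $\varphi(Z)=r$. Its GNS vector is an eigenvector of $Z$, so
\begin{equation*}
\varphi(e^{sZ/2}Ke^{sZ/2})=e^{sr}\varphi(K)\qquad\text{for all }K\text{ and }s\in\mathbb{R}.
\end{equation*}
Put $h(s)=\varphi(f(e^{sZ}))$ and $B_i(s)=e^{-sZ/2}A_ie^{-sZ/2}$. Congruence invariance gives
\begin{equation*}
h(s+t)=e^{sr}\sum_{i=1}^m w_i\,\varphi\left(B_i(s)\#e^{tZ}\right).
\end{equation*}
For $0\leq s\leq1$ we have $e^{sZ}=Y'\#_sY\in\mathcal{D}_\kappa$, that is, $\cond(B_i(s))\leq\kappa$. Differentiating at $t=0$ and using Lemma~\ref{L:key}, we obtain
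\begin{equation*}
h'(s)=e^{sr}\sum_{i=1}^m w_i\,\varphi\left(L_{B_i(s)}(Z)\right)\geq\gamma(\kappa)\,r\,h(s).
\end{equation*}
Therefore $\varphi(f(Y))\geq e^{\gamma(\kappa)r}\varphi(f(Y'))$, which implies \eqref{eq:reverse}.

For $\kappa=\kappa_0$ the argument shows that $h$ is nondecreasing on $[0,1]$. If $f(Y)=f(Y')$, then $h$ is constant on $[0,1]$. Being real analytic, it is then constant on $\mathbb{R}$. But if $A_i\geq\alpha I$ for all $i$, then $h(s)\geq\sqrt\alpha\,e^{sr/2}\to\infty$, a contradiction.
\end{proof}

Condition \eqref{eq:cond} means that $X^{-1}\in\mathcal{D}_\kappa$, so Theorem~\ref{main2}(1) is proved.

The next proof uses the continuation scheme of \cite{KMP}. The invertibility of the derivative, which that scheme requires, comes from Lemma~\ref{L:key}.

\begin{proof}[Proof of Theorem~\ref{main3}(1)]
Put $\kappa=(\beta/\alpha)^2<\kappa_0$ and
\begin{equation*}
\gamma=\gamma(\kappa)=\frac{2\sqrt{\alpha\beta}}{\alpha+\beta}-\frac12>0.
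\end{equation*}
Let $X,X'$ solve \eqref{eq:W} for $\mathbb{A},\mathbb{A}'\in[\alpha I,\beta I]^m$. By Lemma~\ref{L:basic}(2), both $Y=X^{-1}$ and $Y'=X'^{-1}$ lie in the set $\mathcal{D}_\kappa$ of $\mathbb{A}$. Since $f_{\mathbb{A}}(Y)=I=f_{\mathbb{A}'}(Y')$, Theorem~\ref{T:reverse} and Lemma~\ref{L:basic}(1) give
\begin{equation*}
\gamma\,d_\infty(X,X')\leq d_\infty(f_{\mathbb{A}'}(Y'),f_{\mathbb{A}}(Y'))\leq\frac12\max_id_\infty(A_i,A_i').
\end{equation*}
This proves \eqref{eq:lip} and uniqueness.

For existence we work in the $C^*$-algebra generated by $\mathbb{A}$. Let $A_i(t)=(1-t)\alpha I+tA_i$, and let $J$ be the set of $t\in[0,1]$ for which \eqref{eq:W} with data $\mathbb{A}(t)$ has a solution in this algebra. Then $0\in J$, and $J$ is closed by \eqref{eq:lip}. It remains to show that $J$ is open.

Let $t\in J$, with solution $X$. Up to congruences by $X^{\pm1/2}$, the derivative of $f_{\mathbb{A}(t)}$ at $X^{-1}$ is
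\begin{equation*}
L=\sum_{i=1}^m w_iL_{B_i},\qquad B_i=X^{1/2}A_i(t)X^{1/2}\in[\alpha^2I,\beta^2I].
\end{equation*}
If $Z$ is self-adjoint, then one of $\pm Z$ attains its norm at a state. Hence Lemma~\ref{L:key} gives
\begin{equation*}
\|L(Z)+\lambda Z\|\geq(\gamma\alpha+\lambda)\|Z\|\qquad(\lambda\geq0).
\end{equation*}
The map $L+\lambda$ is invertible for large $\lambda$. Whenever it is invertible for some $\lambda\geq0$, its inverse has norm at most $1/(\gamma\alpha)$. Finitely many applications of the Neumann series therefore show that $L$ is invertible. By the implicit function theorem $J$ is open, and so $1\in J$.
\end{proof}

\section{Solutions on trees and sharpness of the constant}
The constructions of this section and the next take place on separable spaces. Tensoring with an identity operator transfers them to any infinite dimensional $E$.

A positive $2\times2$ matrix $N$ has square root $(N+\sqrt{\det N}\,I)/\sqrt{\tr N+2\sqrt{\det N}}$. Let
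\begin{equation*}
B_\pm=\begin{pmatrix}a&\pm b\\\pm b&a'\end{pmatrix},\qquad a,a'>0,\quad aa'-b^2=1.
\end{equation*}
By \eqref{eq:T}, the off-diagonal entries of $B_\pm\#\diag(x,y)^{-1}$ change sign with $b$, and
\begin{equation}\label{eq:block}
\frac12\sum_\pm B_\pm\#\diag(x,y)^{-1}=\diag\left(P(x,y),Q(x,y)\right),
\end{equation}
where
\begin{equation*}
P(x,y)=\frac{a+\sqrt{y/x}}{\sqrt{ax+a'y+2\sqrt{xy}}},\qquad Q(x,y)=\frac{a'+\sqrt{x/y}}{\sqrt{ax+a'y+2\sqrt{xy}}}.
\end{equation*}

Consider a tree in which every vertex has one parent and $d$ children. Colour its edges with $d+1$ colours so that adjacent edges have different colours. For each colour $j$, let $A_j^\pm$ be the operator on $\ell^2$ of the vertex set that acts on every edge of colour $j$ by $B_\pm$, the parent being the first coordinate. Give these $2d+2$ operators equal weights. If $X=\diag(x_v)$, then \eqref{eq:block} shows that $(d+1)f(X^{-1})$ is diagonal, with entry
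\begin{equation}\label{eq:vertex}
\sum_{v'\text{ child of }v}P(x_v,x_{v'})+Q(x_{\mathrm{parent}(v)},x_v)
\end{equation}
at the vertex $v$.

\begin{example}\label{ex:six}
Take $d=2$, $a=172$, $a'=641/2$ and $b=105\sqrt5$. Then
\begin{equation*}
P(\tfrac12,2)=\tfrac{58}9,\qquad Q(\tfrac12,2)=\tfrac{107}9,\qquad P(2,\tfrac12)=\tfrac{69}9,\qquad Q(2,\tfrac12)=\tfrac{129}9.
\end{equation*}
Let $X$ take the values $1/2$ and $2$ on the two classes of the bipartition of the tree. The entry \eqref{eq:vertex} is $(2\cdot58+129)/9$ on the first class and $(2\cdot69+107)/9$ on the second. Both numbers equal $245/9$. Exchanging the classes changes nothing, so
\begin{equation*}
f(X^{-1})=f(X)=\tfrac{245}{27}I.
\end{equation*}
By Lemma~\ref{L:basic}(3), both $(245/27)^2X$ and $(245/27)^2X^{-1}$ solve \eqref{eq:W} for the same six operators.
\end{example}

To reach the constant $\kappa_0$ we use the block for which Lemma~\ref{L:key} is an equality. Fix $\theta>4$ and let
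\begin{equation*}
a=\theta-1,\qquad a'=\theta^2-\theta-1,\qquad b=\theta\sqrt{\theta-2}.
\end{equation*}
Then $B_\pm$ has determinant $1$ and trace $\theta^2-2$. Its eigenvalues are therefore $\lambda^{\pm1}$, where $\lambda>1$ and $\lambda^{1/2}+\lambda^{-1/2}=\theta$. Note that $\lambda^2\downarrow\kappa_0$ as $\theta\downarrow4$.

Put $p(u,v)=P(e^u,e^v)$ and $q(u,v)=Q(e^u,e^v)$. At the origin, $p=1$, $q=\theta-1$ and
\begin{equation}\label{eq:partials}
\partial_1p=-\frac1\theta,\qquad\partial_2p=\partial_1q=-\frac{\theta-2}{2\theta},\qquad\partial_2q=-\frac{(\theta-1)^2+1}{2\theta}.
\end{equation}
In particular $\partial_1q+\partial_2q=-(\theta-1)/2$. Choose an integer $d$ with
\begin{equation}\label{eq:d}
d(\theta-4)>\theta(\theta-1).
\end{equation}

We now use the \emph{rooted} tree in which every vertex has $d$ children. The operators $A_j^\pm$ are defined as before, except that one colour $j$ is missing at the root. For that colour, let $A_j^\pm$ act on the root coordinate as the scalar $(\theta-1)^2$. Since $1\leq\theta-1\leq\lambda^{1/2}$, all $A_j^\pm$ lie in $[\lambda^{-1}I,\lambda I]$. Moreover
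\begin{equation*}
f(I)=cI,\qquad c=\frac{d+\theta-1}{d+1}.
\end{equation*}

\begin{proposition}\label{P:tree}
There are $\delta>0$ and $0<\rho<1$ with the following property. For each $|\tau|\leq\delta$ there is a real sequence $(z_k)_{k\geq0}$ with $z_0=\tau$ and $|z_k|\leq\rho^{k/2}|\tau|$, such that the diagonal operator $X_\tau$ with entry $e^{z_k}$ on the $k$-th level satisfies $f(X_\tau^{-1})=cI$.
\end{proposition}
\begin{proof}
By \eqref{eq:vertex} we have to solve
\begin{align*}
d\,p(z_0,z_1)+(\theta-1)e^{-z_0/2}&=d+\theta-1,\\
d\,p(z_k,z_{k+1})+q(z_{k-1},z_k)&=d+\theta-1\qquad(k\geq1).
\end{align*}
The zero sequence is a solution, and $\partial_2p(0,0)\neq0$. By the implicit function theorem, near zero the equations take the form $z_1=g_0(z_0)$ and $z_{k+1}=g(z_{k-1},z_k)$, with smooth functions $g_0$ and $g$ that vanish at the origin. All the derivatives in \eqref{eq:partials} are negative, so
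\begin{equation*}
|g_0'(0)|=|\partial_1g(0,0)|+|\partial_2g(0,0)|=\frac{d/\theta+(\theta-1)/2}{d(\theta-2)/(2\theta)}=\frac{2d+\theta(\theta-1)}{d(\theta-2)}.
\end{equation*}
By \eqref{eq:d} this number is less than $1$. Hence there are $\delta>0$ and $\rho<1$ such that $|g_0(u)|\leq\rho|u|$ and $|g(u,v)|\leq\rho\max\{|u|,|v|\}$ for $|u|,|v|\leq\delta$. Starting from $z_0=\tau$, the recursion can be continued indefinitely, and the bound on $z_k$ follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(2)]
Choose $\theta>4$ with $\lambda^2<\kappa$. By Lemma~\ref{L:basic}(3), the distinct operators $c^2X_\tau$ all solve \eqref{eq:W}. Also
\begin{equation*}
\cond\left(X_\tau^{1/2}A_j^\pm X_\tau^{1/2}\right)\leq\lambda^2e^{2|\tau|},
\end{equation*}
which is at most $\kappa$ for all small $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}(2)]
Equation \eqref{eq:W} is homogeneous, so we may assume $\alpha\beta=1$. Choose $\theta>4$ with $\lambda<\beta$. Part (a) follows from Proposition~\ref{P:tree}.

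(b) Cut the rooted tree at level $n$. At each leaf $d$ colours are now missing, and for these colours we let $A_j^\pm$ act on the leaf coordinate as the scalar $1$. This gives a tuple of matrices $\mathbb{A}^{(n)}$ in $[\lambda^{-1}I,\lambda I]$ with $f_{\mathbb{A}^{(n)}}(I)=cI$. Its Wasserstein mean is $c^2I$.

Let $X_n$ be the restriction of $X_\delta$ to the finite tree, and put $C_n=c^{-1}f_{\mathbb{A}^{(n)}}(X_n^{-1})$. This matrix is diagonal. Its entries equal $1$ except at the leaves, where they equal
\begin{equation*}
\frac{d\,e^{-z_n/2}+q(z_{n-1},z_n)}{d+\theta-1}.
\end{equation*}
Hence $\|C_n-I\|\to0$. Put $B_i^{(n)}=C_n^{-1/2}A_i^{(n)}C_n^{-1/2}$. Then $\|A_i^{(n)}-B_i^{(n)}\|\to0$, and $B_i^{(n)}\in[\alpha I,\beta I]$ for large $n$; we keep only those $n$. By congruence invariance and Lemma~\ref{L:basic}(3), the Wasserstein mean of $\mathbb{B}^{(n)}$ is $c^2C_n^{1/2}X_nC_n^{1/2}$. Its entry at the root is $c^2e^\delta$, so the two means are at distance at least $c^2(e^\delta-1)$.

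(c) Let $A_i=\bigoplus_n(A_i^{(n)}\oplus B_i^{(n)})$. The bounded operators $\bigoplus_n(T_n\oplus T_n')$ with $\|T_n-T_n'\|\to0$ form a $C^*$-algebra that contains every $A_i$. Suppose that \eqref{eq:W} had a positive invertible solution in this algebra. By uniqueness for matrices, its blocks $T_n$ and $T_n'$ would be the Wasserstein means of $\mathbb{A}^{(n)}$ and $\mathbb{B}^{(n)}$. This contradicts (b).
\end{proof}

\begin{remark}\label{R:gap}
The example identifies the step of \cite{KMP} that fails. There the derivative of the equation is shown to be positive definite on the Hilbert--Schmidt class, and its invertibility on $S(E)$ is deduced from a spectral permanence statement. In our example, the linearization of the recursion in Proposition~\ref{P:tree} has a nonzero solution that decays geometrically. This gives a nonzero compact diagonal operator in the kernel of the derivative of $f$ at $I$. So invertibility does not pass from the Hilbert--Schmidt class to $S(E)$.
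\end{remark}

\section{Non-uniqueness in three variables}
The tree examples need at least six operators. To get down to three, we first solve a linearized problem, and then pass to \eqref{eq:W} by the implicit function theorem.

\begin{definition}
A pair $(D,Z)$ of bounded self-adjoint operators on a Hilbert space is \emph{admissible} if $S\mapsto SD+DS$ is a bijection of the space of bounded self-adjoint operators, and the solution of $SD+DS=Z$ is positive and invertible.
\end{definition}

Admissibility is preserved by unitary equivalence. A pair of real scalars with positive product is admissible.

\begin{lemma}\label{L:nonlinear}
If $(D,Z)$ is admissible, then for every sufficiently small real $t$ there is $B\in\mathbb{P}$ with
\begin{equation}\label{eq:nonlinear}
B\#I-B\#(I+tZ)^{-1}=tD.
\end{equation}
\end{lemma}
\begin{proof}
We look for $B=S^{-2}$ with $S\in\mathbb{P}$. Put $T=S^{-1}-tD$. Provided that $T\in\mathbb{P}$, equation \eqref{eq:nonlinear} is equivalent to $T(I+tZ)T=S^{-2}$, that is, to
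\begin{equation*}
(I-tSD)(I+tZ)(I-tDS)=I.
\end{equation*}
After subtracting $I$ and dividing by $t$, this becomes
\begin{equation*}
Z-SD-DS+tR(t,S)=0,
\end{equation*}
where $R$ is a polynomial map with self-adjoint values. At $t=0$ there is a solution in $\mathbb{P}$, and the derivative with respect to $S$ is invertible. The implicit function theorem gives a continuous family of solutions $S(t)$. For small $t$, both $S(t)$ and $T$ lie in $\mathbb{P}$.
\end{proof}

The next lemma lets us add a term $\pm VV^*$ to $D$, at the price of an auxiliary summand on a much larger scale.

\begin{lemma}\label{L:step}
Let $(D,Z)$ be admissible on $H$, and let $V:K\to H$ be a bounded operator. Let $\sigma\in\{1,-1\}$ and $\zeta\in\mathbb{R}$ be such that $\sigma(V^*ZV+\zeta I)$ is positive and invertible. Then for all sufficiently small $\epsilon>0$ the pair
\begin{equation*}
D_\epsilon=\begin{pmatrix}D+\sigma VV^*&\sigma\epsilon^{-1}V\\\sigma\epsilon^{-1}V^*&\sigma\epsilon^{-2}I\end{pmatrix},\qquad Z_\epsilon=\begin{pmatrix}Z&0\\0&\epsilon^2\zeta I\end{pmatrix}
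\end{equation*}
is admissible on $H\oplus K$.
\end{lemma}
\begin{proof}
The operator
\begin{equation*}
U=\begin{pmatrix}I&\epsilon V\\-\epsilon V^*&I\end{pmatrix}\begin{pmatrix}(I+\epsilon^2VV^*)^{-1/2}&0\\0&(I+\epsilon^2V^*V)^{-1/2}\end{pmatrix}
\end{equation*}
is unitary. Let $W=\binom{\epsilon V}{I}$. Then $D_\epsilon=(D\oplus0)+\sigma\epsilon^{-2}WW^*$ and $W^*U=\left(0,(I+\epsilon^2V^*V)^{1/2}\right)$. Therefore
\begin{equation*}
U^*D_\epsilon U=\begin{pmatrix}D_1&\epsilon F\\\epsilon F^*&\epsilon^{-2}D_2\end{pmatrix},\qquad U^*Z_\epsilon U=\begin{pmatrix}Z_1&\epsilon G\\\epsilon G^*&\epsilon^2Z_2\end{pmatrix},
\end{equation*}
where, in norm as $\epsilon\to0$,
\begin{equation*}
(D_1,F,D_2)\to(D,DV,\sigma I),\qquad(Z_1,G,Z_2)\to(Z,ZV,V^*ZV+\zeta I).
\end{equation*}
Write the unknown self-adjoint operator as
\begin{equation*}
S=\begin{pmatrix}S_1&\epsilon^3N\\\epsilon^3N^*&\epsilon^4S_2\end{pmatrix}.
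\end{equation*}
The equation $S\,U^*D_\epsilon U+U^*D_\epsilon U\,S=U^*Z_\epsilon U$ is the system
\begin{align*}
S_1D_1+D_1S_1+\epsilon^4(NF^*+FN^*)&=Z_1,\\
S_1F+ND_2+\epsilon^2D_1N+\epsilon^4FS_2&=G,\\
S_2D_2+D_2S_2+\epsilon^2(N^*F+F^*N)&=Z_2.
\end{align*}
The left hand sides define a bounded real linear map of $(S_1,N,S_2)$. As $\epsilon\to0$ it converges in norm to
\begin{equation*}
(S_1,N,S_2)\mapsto(S_1D+DS_1,\ S_1DV+\sigma N,\ 2\sigma S_2),
\end{equation*}
which is invertible because $(D,Z)$ is admissible. So the map is invertible for small $\epsilon$, and the solution of the system converges in norm. The limit of $S_1$ is the positive invertible solution of $S_1D+DS_1=Z$. The limit of $S_2$ is $\frac\sigma2(V^*ZV+\zeta I)$, which is also positive and invertible. Since $N$ stays bounded,
\begin{equation*}
S=\begin{pmatrix}I&0\\0&\epsilon^2I\end{pmatrix}\begin{pmatrix}S_1&\epsilon N\\\epsilon N^*&S_2\end{pmatrix}\begin{pmatrix}I&0\\0&\epsilon^2I\end{pmatrix}
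\end{equation*}
is positive and invertible for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}(1)]
Let $K=\ell^2$, and choose isometries $U_1,U_2$ of $K$ with $U_1U_1^*+U_2U_2^*=I$. This is the only place where infinite dimensionality enters. On $H=K\oplus K$ put
\begin{equation*}
Z_0=I\oplus(-I),\qquad D_0=\tfrac13I\oplus\left(-\tfrac23I\right).
\end{equation*}
The map $S\mapsto SD_0+D_0S$ multiplies the blocks of $S$ by $2/3$, $-1/3$ and $-4/3$, and it sends $\frac32I\oplus\frac34I$ to $Z_0$. So $(D_0,Z_0)$ is admissible.

Define $V_1,\ldots,V_8:K\to H$ and signs $\sigma_1,\ldots,\sigma_8$ by listing, for $j=1,2$ and both choices of $\pm$, the columns
\begin{equation*}
\begin{pmatrix}\sqrt{3/2}\,U_j\\\pm I\end{pmatrix}\text{ with }\sigma=1,\qquad\begin{pmatrix}\pm I\\\sqrt{3/2}\,U_j\end{pmatrix}\text{ with }\sigma=-1.
\end{equation*}
Then
\begin{equation}\label{eq:V}
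\sigma_kV_k^*Z_0V_k=\tfrac12I,\qquad\sum_{k=1}^8\sigma_kV_kV_k^*=(3I\oplus4I)-(4I\oplus3I)=-Z_0.
\end{equation}

Apply Lemma~\ref{L:step} eight times, starting from $(D_0,Z_0)$. At the $k$-th step use $\sigma_k$, $\zeta_k=-\sigma_k/4$, and $V_k$ regarded as a map into the summand $H$ of the space built so far. The hypothesis of the lemma holds, since $\sigma_k(V_k^*Z_0V_k+\zeta_kI)=\frac14I$. We obtain numbers $\epsilon_1,\ldots,\epsilon_8>0$ and an admissible pair on $H\oplus K^8$ of the form
\begin{equation*}
D=\begin{pmatrix}D'&R\\R^*&D''\end{pmatrix},\qquad Z=Z_0\oplus\bigoplus_{k=1}^8\left(-\tfrac14\sigma_k\epsilon_k^2I\right).
\end{equation*}
Here $D''=\bigoplus_k\sigma_k\epsilon_k^{-2}I$, and by \eqref{eq:V}
\begin{equation*}
D'=D_0-Z_0=\left(-\tfrac23I\right)\oplus\tfrac13I.
\end{equation*}

Let $\Theta$ be the unitary equal to $I$ on $H$ and to $-I$ on $K^8$. It commutes with $Z$. Put
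\begin{equation*}
D^{(1)}=D,\qquad D^{(2)}=\Theta D\Theta,\qquad D^{(i)}=-\frac{2}{m-2}\,(D'\oplus D'')\quad(3\leq i\leq m).
\end{equation*}
Then $\sum_iD^{(i)}=0$. The pairs $(D^{(1)},Z)$ and $(D^{(2)},Z)$ are admissible. For $i\geq3$, the operators $D^{(i)}$ and $Z$ act on each of the ten copies of $K$ as nonzero scalars of the same sign.

We apply Lemma~\ref{L:nonlinear} to the first two pairs, and to the remaining pairs on each copy of $K$ separately. For a small $t\neq0$ this gives $B_1,\ldots,B_m\in\mathbb{P}$ with
\begin{equation*}
B_i\#I-B_i\#(I+tZ)^{-1}=tD^{(i)}.
\end{equation*}
Summing over $i$, we obtain
\begin{equation*}
\sum_{i=1}^m w_i\,(w_i^{-2}B_i)\#I=\sum_{i=1}^m w_i\,(w_i^{-2}B_i)\#(I+tZ)^{-1}=:C.
\end{equation*}
By Lemma~\ref{L:basic}(4), the distinct operators $C$ and $C^{1/2}(I+tZ)C^{1/2}$ both solve \eqref{eq:W} for $A_i=w_i^{-2}C^{-1/2}B_iC^{-1/2}$.
\end{proof}

\section{The Wasserstein equation in von Neumann algebras}
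In the presence of a trace, the convexity argument known for matrices \cite{AC,BJL} can be adapted. We give the details.

\begin{proposition}\label{P:finite}
Let $\mathcal{M}$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $A_1,\ldots,A_m\in\mathcal{M}$ lie in $[\alpha I,\beta I]$, where $\alpha>0$. Then \eqref{eq:W} has exactly one positive invertible solution in $\mathcal{M}$.
\end{proposition}
\begin{proof}
\emph{Existence.} The interval $[\alpha I,\beta I]$ of $\mathcal{M}$ is a closed bounded convex subset of $L^2(\mathcal{M},\tau)$. On this interval the function
\begin{equation*}
\Psi(X)=\tau(X)-2\sum_{i=1}^m w_i\,\tau\left((A_i^{1/2}XA_i^{1/2})^{1/2}\right)
\end{equation*}
is convex, by operator concavity of the square root. It is also $L^2$-continuous, by polynomial approximation. So it has a minimizer $X$.

Put $T=f(X^{-1})$. The derivative of $\Psi$ at $X$ is $Z\mapsto\tau((I-T)Z)$. By \eqref{eq:T} and \eqref{eq:apriori}, the element $X^{1/2}TX^{1/2}$ lies in $[\alpha I,\beta I]$. Minimality therefore gives
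\begin{equation*}
0\leq\tau\left((I-T)(X^{1/2}TX^{1/2}-X)\right)=-\left\|X^{1/4}(I-T)X^{1/4}\right\|_2^2.
\end{equation*}
Hence $T=I$.

\emph{Uniqueness.} Let $X,X'$ be solutions, and put $T_i=A_i\#X^{-1}$ and $T_i'=A_i\#X'^{-1}$. Define
\begin{equation*}
G_i=X^{1/2}T_iX^{1/2},\qquad G_i'=X'^{1/2}T_i'X'^{1/2},\qquad D_i=X^{1/2}(T_i'-T_i)X'^{1/2}.
\end{equation*}
From $T_iXT_i=T_i'X'T_i'$ we obtain
\begin{equation*}
G_i^{-1}D_i+D_iG_i'^{-1}=X^{-1/2}(X-X')X'^{-1/2}=:Z
\end{equation*}
for every $i$. Since $\sum_iw_iD_i=0$,
\begin{equation*}
0=\sum_{i=1}^m w_i\,\tau(D_i^*Z)=\sum_{i=1}^m w_i\left[\tau(D_i^*G_i^{-1}D_i)+\tau(D_iG_i'^{-1}D_i^*)\right].
\end{equation*}
All terms on the right are nonnegative, so every $D_i$ vanishes. Thus $Z=0$ and $X=X'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}(2)]
We use the standard structure theory of \cite[Chapter V]{T}. A finite von Neumann algebra is a direct sum of algebras with faithful normal tracial states. Proposition~\ref{P:finite} gives a unique solution in each summand. By Lemma~\ref{L:basic}(2) these solutions lie in a common interval $[\alpha I,\beta I]$, so their direct sum is the unique solution in $\mathcal{M}$.

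If $\mathcal{M}$ is not finite, there is a nonzero central projection $z$ such that $z\mathcal{M}$ is properly infinite. Then $z\mathcal{M}$ contains a copy of the algebra of all bounded operators on $\ell^2$, with unit $z$. Place the example of Section 5 in this copy, and add $I-z$ to the data and to both solutions. This gives two solutions in $\mathcal{M}$.
\end{proof}

\section{Conclusion}
Unlike the generalized Karcher equations of \cite{P}, the Wasserstein equation does not define a mean on all of $\mathbb{P}^m$ for any $m\geq3$. It does define one in finite von Neumann algebras, and for data with $\beta/\alpha<7+4\sqrt3$. The constant $97+56\sqrt3$ in \eqref{eq:cond} is the exact limit of uniqueness when the number of variables is unrestricted.

Two questions are not settled here. First, when the hypothesis is stated through $\beta/\alpha$ alone, Theorem~\ref{main3} only places the threshold for unique solvability between $7+4\sqrt3$ and its square. Second, we do not know whether \eqref{eq:W} always has at least one solution in $\mathbb{P}$. By part (2)(c) of Theorem~\ref{main3}, such a solution cannot in general be a norm limit of expressions built from the data by algebraic operations and continuous functional calculus.

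\begin{thebibliography}{99}

\bibitem{AC} M. Agueh and G. Carlier, \emph{Barycenters in the Wasserstein space}, SIAM J. Math. Anal. 43 (2011), 904--924.

\bibitem{BJL} R. Bhatia, T. Jain and Y. Lim, \emph{On the Bures--Wasserstein distance between positive definite matrices}, Expo. Math. 37 (2019), 165--191.

\bibitem{HK} J. Hwang and S. Kim, \emph{Two-variable Wasserstein means of positive definite operators}, Mediterr. J. Math. 19 (2022), Paper No. 110.

\bibitem{K} F. P. Kelly, \emph{Stochastic models of computer communication systems}, J. Roy. Statist. Soc. Ser. B 47 (1985), 379--395.

\bibitem{KMP} S. Kim, V. N. Mer and M. P\'alfia, \emph{On the Wasserstein barycenter of positive definite operators}, preprint (2026), arXiv:2607.29142.

\bibitem{KA} F. Kubo and T. Ando, \emph{Means of positive linear operators}, Math. Ann. 246 (1980), 205--224.

\bibitem{LL} J. Lawson and Y. Lim, \emph{Karcher means and Karcher equations of positive definite operators}, Trans. Amer. Math. Soc. Ser. B 1 (2014), 1--22.

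\bibitem{LP} Y. Lim and M. P\'alfia, \emph{Matrix power means and the Karcher mean}, J. Funct. Anal. 262 (2012), 1498--1514.

\bibitem{M} B. Magajna, \emph{Sums of products of positive operators and spectra of L\"uders operators}, Proc. Amer. Math. Soc. 141 (2013), 1349--1360.

\bibitem{P} M. P\'alfia, \emph{Operator means of probability measures and generalized Karcher equations}, Adv. Math. 289 (2016), 951--1007.

\bibitem{T} M. Takesaki, \emph{Theory of Operator Algebras I}, Springer, New York, 1979.

\end{thebibliography}

\end{document}
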